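\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Infinitely many Kohn--Sham solutions]{Infinitely many solutions of the Kohn--Sham equations for every molecule and every number of electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kohn--Sham equations in the local density approximation have infinitely many solutions of negative energy for every configuration of nuclei and every number of electrons. This is the counterpart, in density functional theory, of Lions' multiplicity theorem for the Hartree--Fock equations. We assume no symmetry and no inequality between the electronic and the nuclear charge. The result also covers the Thomas--Fermi--Dirac--von Weizs\"acker equation. It shows that the ionization bounds known for the minimizers of that model do not extend to its stationary states.
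\end{abstract}

\maketitle
\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

The subject of this paper is the multiplicity of solutions to the Kohn--Sham equations of a molecule.

Kohn--Sham theory \cite{KS} replaces the many-electron Schr\"odinger equation by a nonlinear eigenvalue problem for finitely many orthonormal orbitals. It is the standard model of electronic structure. Its ground states are minimizers of an energy, and excited states are often computed as higher critical points of the same energy; see the review \cite{RGSL}.

A molecule is a finite family of nuclei with positions $R_\nu\in\R^3$ and charges $z_\nu>0$. We set
\[
V(x):=-\sum_\nu\frac{z_\nu}{|x-R_\nu|},\qquad Z:=\sum_\nu z_\nu,
\]
and we choose the origin so that $\sum_\nu z_\nu R_\nu=0$. The number of electrons is denoted by $N$.

\subsection{Stationary states of Coulomb systems}
By Zhislin's theorem \cite{Zh}, the $N$-electron Hamiltonian has infinitely many eigenvalues if $N<Z+1$. Lions \cite{Lions} proved a nonlinear version: for $N\le Z$ the Hartree--Fock equations have infinitely many solutions, with negative energies tending to $0$. Lewin \cite{Le} later found infinitely many Hartree--Fock states below the first ionization threshold when $N<Z+1$. For the Dirac--Fock equations, see Esteban and S\'er\'e \cite{ES}.

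In the opposite direction, Lieb \cite{Lieb} bounded the number of electrons in a ground state in terms of the nuclear charges. For atoms in the Schr\"odinger and Hartree theories, Lenzmann and Lewin \cite{LL} obtained a bound that is linear in $Z$ and holds for \emph{all} stationary states. Sharper bounds of this kind are conjectured in \cite{Nam}. In Thomas--Fermi--Dirac--von Weizs\"acker (TFDW) theory, Frank, Nam and Van Den Bosch \cite{FNV} proved $N\le Z+C$ for atomic minimizers. Molecular minimizers are treated in the recent preprints \cite{CW,Wu}.

\subsection{The Kohn--Sham equations in the local density approximation}
For neutral and positively charged molecules, the existence of minimizers is due to Le Bris \cite{LB} and to Anantharaman and Canc\`es \cite{AC}; see \cite{Go} for models with spin. Friesecke and Graswald \cite{FG} studied the higher eigenfunctions of the \emph{linear} operator obtained by freezing the ground state density. They showed that these exist for $N<Z$, and that they can be absent for $N=Z$ when that density is replaced by a realistic approximation. Such eigenfunctions do not solve the self-consistent equations.

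As far as we know, the analogue of Lions' theorem has remained open for general molecules, even for $N\le Z$. The obstacle is the exchange energy $-\int\rho^{4/3}$, which binds arbitrarily small amounts of charge. Palais--Smale sequences can therefore lose mass in the form of many small bumps, even when all the Lagrange multipliers are negative. A general molecule has no symmetry that could prevent this.

\subsubsection{The setting}
Let $n\ge1$, let $q_1,\dots,q_n>0$ be occupation numbers, and let $N=\sum_iq_i$. The closed-shell model has $q_i=2$ for all $i$. In suitable units, the equations for $\varphi_1,\dots,\varphi_n\in H^2(\R^3,\R)$ and $\varepsilon_1,\dots,\varepsilon_n\in\R$ are
\begin{equation}\label{KS}
\begin{cases}
\bigl(-\Delta+V+\rho*|x|^{-1}+v(\rho)\bigr)\varphi_i=\varepsilon_i\varphi_i,\qquad \rho=\sum_iq_i\varphi_i^2,\\[3pt]
\int_{\R^3}\varphi_i\varphi_j\,dx=\delta_{ij}.
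\end{cases}
\end{equation}
With $g(t):=\int_0^tv$, the energy is
\[
\mathcal E(\varphi):=\sum_iq_i\int|\nabla\varphi_i|^2+\int V\rho+\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy+\int g(\rho).
\]
We use two assumptions.
\begin{itemize}
\item[(X)] $v\in C([0,\infty))$, $v(0)=0$, $v$ is $C^1$ on some interval $(0,t_0)$, and $t^{2/3}v'(t)\to-c/3$ as $t\to0^+$, for some $c>0$.
\item[(Q)] None of the numbers $Q_i:=(Z-q_1-\dots-q_{i-1})/q_i$, $1\le i\le n$, is a nonzero rational multiple of $1/\pi$.
\end{itemize}
Assumption (X) holds for the Dirac exchange $v(\rho)=-c\rho^{1/3}$. It also holds for the Perdew--Zunger \cite{PZ} and Perdew--Wang \cite{PW} functionals, since for these $g(\rho)/\rho^{4/3}$ is a negative analytic function of $\rho^{1/6}$ near $0$. Assumption (Q) is automatic when $Z$ and the $q_i$ are rational, and hence in every physical case.

\subsubsection{Main results}

\begin{theorem}\label{main}
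Assume {\rm(X)} and {\rm(Q)}. Then \eqref{KS} has infinitely many solutions, with pairwise distinct negative energies. More precisely, there are distinct numbers $\kappa_1^*,\dots,\kappa_n^*>0$ and, for every sufficiently large $L$, a solution $(\varphi^L,\varepsilon^L)$ such that, as $L\to\infty$,
\[
L^{2/3}\varepsilon_i^L\to-(\kappa_i^*)^2,\qquad
L^{2/3}\mathcal E(\varphi^L)\to-\frac35\sum_iq_i(\kappa_i^*)^2,\qquad
\norm{\rho^L}_{L^\infty}=O(L^{-2}).
\]
\end{theorem}

\begin{corollary}\label{tfdw}
Let $c_1\ge0$, $c>0$ and $N>0$, with $\pi Z/N\notin\Q$. Then the TFDW equation
\[
-\Delta u+Vu+(u^2*|x|^{-1})u+c_1|u|^{4/3}u-c|u|^{2/3}u=\varepsilon u,\qquad\int_{\R^3}u^2\,dx=N,
\]
has infinitely many solutions $(u,\varepsilon)\in H^2(\R^3)\times(-\infty,0)$. In particular, for fixed nuclei there are solutions with arbitrarily large $N$.
\end{corollary}

\subsubsection{Comments and remarks}

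\begin{remark}
The orbital $\varphi_i^L$ is a closed chain of about $L$ bumps of width $L^{1/3}$, placed near a circle of radius about $L^{4/3}\log L$. The Coulomb self-repulsion of a thin ring contains a factor $\log L$, so it exceeds the attraction of the nuclei whatever the value of $Z$. It is balanced by the attraction between neighbouring bumps. This is why $N$ is not restricted.
\end{remark}

\begin{remark}
Solutions with many bumps on a circle go back to Wei and Yan \cite{WY}. They were constructed for a Schr\"odinger--Poisson system with radial coefficients in \cite{DPV}, and without symmetry, for a local equation in the plane, by del Pino, Wei and Yao \cite{DWY}. Finite clusters governed by Coulomb repulsion appear in \cite{RV}. A closed necklace whose tension balances its Coulomb self-repulsion was found in the liquid drop model by del Pino, Musso and Z\'u\~niga \cite{DMZ}.

Here we have to treat an orthonormal system, a nonsymmetric potential, and the eigenvalues of $-\Delta+V$, among which the $\varepsilon_i^L$ lie. The main steps are a uniform inverse estimate for the Hessian of the rings (Lemma \ref{hess}) and an expansion of the forces in the dual norm (Lemma \ref{force}).
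\end{remark}

\begin{remark}
Like the solutions of Lions, ours have energies tending to $0$, and all the electrons are highly excited. We do not prove the analogue of \cite{Le} on solutions below the first ionization threshold. Corollary \ref{tfdw} makes no claim about positive solutions.
\end{remark}

\subsubsection{Outline}
Section \ref{seccircles} shows that a system of concentric charged circles is nondegenerate for almost all radii. Section \ref{secprel} contains the scaling, the properties of one bump, and a finite-dimensional critical point lemma. In Section \ref{secrings} we study rings of point charges, and in Section \ref{secred} we reduce \eqref{KS} to that model. The main results are proved in Section \ref{secproof}. The appendix provides gaps in the spectrum of $-\Delta+V$.

Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, do not depend on $L$ or on the parameters of the construction. We write $O^*(s)$ for a quantity bounded by $C(\log L)^Cs$, and $O(L^{-\infty})$ for one that is smaller than every power of $1/L$.

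\section{Nondegeneracy of concentric charged circles}\label{seccircles}

Let $e_r(\theta)=(\cos\theta,\sin\theta,0)$, $e_\theta=e_r'$ and $e_3=(0,0,1)$. The symbol $\fint$ denotes an average. For $0<r_1<\dots<r_n$ put $\Gamma_i(\theta):=r_ie_r(\theta)$ and
\begin{equation}\label{Pi}
P_i(p):=-\frac Z{|p|}+\sum_{j\ne i}q_j\fint\frac{d\theta}{|p-\Gamma_j(\theta)|}.
\end{equation}
We write $\partial_rP_i$ for the radial derivative of $P_i$ on $\Gamma_i$.

A family $y=(y_i)$ of $2\pi$-periodic maps into $\R^3$ is \emph{inextensible} if $y_i'\cdot e_\theta=0$ for all $i$. Write $[y_i]:=y_i(\theta)-y_i(\theta')$. For smooth inextensible $y$ we define
\begin{equation}\label{Hinf}
\begin{aligned}
\cH_\infty(y,y):={}&\sum_i\frac{q_i^2}2\fint\!\!\fint\left(\frac{|y_i'(\theta)|^2}{r_i^2\,|[\Gamma_i]|}-\frac{|[y_i]|^2}{|[\Gamma_i]|^3}+\frac{3([\Gamma_i]\cdot[y_i])^2}{|[\Gamma_i]|^5}\right)d\theta\,d\theta'\\
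&+\sum_iq_i\fint\Bigl(\nabla^2P_i(\Gamma_i)(y_i,y_i)-\frac{\partial_rP_i}{r_i}|y_i'|^2\Bigr)d\theta\\
&-\sum_{i\ne j}q_iq_j\fint\!\!\fint(\nabla^2|\cdot|^{-1})\bigl(\Gamma_i(\theta)-\Gamma_j(\theta')\bigr)\bigl(y_i(\theta),y_j(\theta')\bigr)\,d\theta\,d\theta'.
\end{aligned}
\end{equation}
The first integrand is bounded, because $[\Gamma_i]\cdot[y_i]=O(|\theta-\theta'|^3)$. This form will appear as the limit of the Hessians in Section \ref{secrings}.

A field $ae_r+be_\theta+ze_3$ is inextensible if and only if $a=-b'$. Its Fourier series therefore consists of a multiple of $e_\theta$ and of the \emph{vertical} and \emph{horizontal} modes
\begin{equation}\label{modes}
\cos(k\theta+\phi)\,e_3\quad(k\ge0),\qquad -k\cos(k\theta+\phi)\,e_r+\sin(k\theta+\phi)\,e_\theta\quad(k\ge1),
\end{equation}
with $\phi\in\{0,\pi/2\}$. The form $\cH_\infty$ is invariant under rotations about $e_3$ and under the reflections $x_2\mapsto-x_2$ and $x_3\mapsto-x_3$. Hence modes that differ in type, in $k$ or in $\phi$ are $\cH_\infty$-orthogonal, and for $k\ge1$ the two values of $\phi$ give the same matrix.

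Let $\mathsf A_k^{\rm v}$ and $\mathsf A_k^{\rm h}$ be the $n\times n$ matrices of $\cH_\infty$ obtained by placing the mode \eqref{modes} with $\phi=0$ on each circle in turn. From $\mathsf A_1^{\rm v}$ we delete the first row and column; that is, we do not allow the first circle to tilt.

\begin{lemma}\label{circles}
Assume {\rm(Q)}. For almost every $(r_1,\dots,r_n)$, all the matrices $\mathsf A_k^{\rm v}$ $(k\ge0)$ and $\mathsf A_k^{\rm h}$ $(k\ge1)$ are invertible.
\end{lemma}

\begin{proof}
The determinants are real-analytic on the connected set $\{0<r_1<\dots<r_n\}$, and there are countably many of them. So it suffices to fix one mode and show that its determinant is not identically zero.

For this mode, the first line of \eqref{Hinf} contributes $q_i^2r_i^{-3}b$ to the $i$-th diagonal entry, where $b$ depends only on the mode. Average the integrand with $s=\theta-\theta'$ fixed. The result is bounded, and it is a polynomial in $\sin^2(s/2)$ with rational coefficients, divided by $|\sin(s/2)|^5$. It is thus a rational combination of odd positive powers of $|\sin(s/2)|$, which gives $b\in\pi^{-1}\Q$.

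For $k\le1$ the mode is a translation or a tilt, and $b=0$. For $k\ge2$ we have $b>0$. Indeed, the third term of the integrand is nonnegative. A Cartesian Fourier component of frequency $j$ contributes to the first two terms a positive multiple of $j^2-\sin^2(js/2)/\sin^2(s/2)\ge0$. This is positive almost everywhere if $|j|\ge2$, and such a component is present.

Replacing $P_i$ by $-q_iQ_i/|p|$ in the second line of \eqref{Hinf} gives $-q_i^2r_i^{-3}Q_ib'$, where
\[
b'=(k^2-1)\fint\cos^2k\theta\quad\text{(vertical)},\qquad
b'=\frac{(k^2-1)^2+2k^2-1}2=\frac{k^4}2\quad\text{(horizontal)}.
\]
By (Q), $b-Q_ib'$ can vanish only for the tilt, or for a translation when $Q_i=0$. Since $Q_1>0$ and the tilt of the first circle has been deleted, the claim holds for $n=1$.

For $n\ge2$ we argue by induction. Fix $r_1,\dots,r_{n-1}$ so that the matrix of the first $n-1$ circles is invertible, and let $r=r_n\to\infty$. The upper left block converges to that matrix. The off-diagonal entries of the last row and column are $O(r^{-3})$. Moreover,
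\[
P_n(p)=-\frac{q_nQ_n}{|p|}+b''\,\frac{|p|^2-3p_3^2}{|p|^5}+O(|p|^{-5}),\qquad b'':=\frac14\sum_{j<n}q_jr_j^2>0,
\]
and this expansion can be differentiated. So the last diagonal entry is $q_n^2(b-Q_nb')r^{-3}+O(r^{-5})$. If $b-Q_nb'=0$, this entry equals $q_nb''\sigma r^{-5}+O(r^{-7})$, where $\sigma=-9$, $-3$, $9/2$ for the vertical translation, the tilt and the horizontal translation respectively. In all cases it dominates the $O(r^{-6})$ correction in the Schur complement. The determinant is therefore nonzero for large $r$.
\end{proof}

\section{Preliminaries}\label{secprel}

\subsection{Scaling}
For large $L$ we set
\[
\ell:=L^{1/3},\qquad\alpha:=L^{-2/3},\qquad D:=\log(1/\alpha),\qquad\delta:=L^{-1/10},\qquad\eta:=\alpha^{4/5}.
\]
Let $u_i(x):=L\sqrt{q_i}\,\varphi_i(\ell x)$ and $\kappa_i^2:=-\ell^2\varepsilon_i$, and write $\kappa^2u:=(\kappa_i^2u_i)_i$. Apart from the orthogonality conditions, \eqref{KS} becomes the following system for $u:\R^3\to\R^n$:
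\begin{equation}\label{scaled}
-\Delta u+\kappa^2u+(V_L+\alpha\Phi_u)u=f_L(u),\qquad\int u_i^2=q_iL.
\end{equation}
Here $V_L(x):=\ell^2V(\ell x)$, $\Phi_u:=|u|^2*|x|^{-1}$, and
\[
f_L(\xi):=-\ell^2v(L^{-2}|\xi|^2)\,\xi=\nabla G_L(\xi),\qquad G_L(0)=0 .
\]
If the $\kappa_i$ are distinct, orthogonality is automatic, because the $u_i$ are then eigenfunctions of one self-adjoint operator for different eigenvalues.

By (X), on each bounded subset of $\R^n$ and for large $L$, the map $f_L$ is $C^1$ and
\begin{equation}\label{fL}
|f_L'(\xi)|\le C|\xi|^{2/3},\qquad f_L\to f_\infty\ \text{in }C^1,\qquad f_\infty(\xi):=c|\xi|^{2/3}\xi .
\end{equation}
All the functions $u$ below are uniformly bounded. We also note that $|V_L|\le C\alpha$ for $|x|\ge L/4$.

\subsection{One bump}
The equation $-\Delta U+\kappa^2U=cU^{5/3}$ has a unique positive radial solution $U^\infty_\kappa$ in $H^1(\R^3)$. It is radially decreasing, it is $O(e^{-\kappa|x|})$, and the kernel of its linearization is spanned by its three first derivatives \cite{Kw,CGNT}. We have $U^\infty_\kappa(x)=\kappa^3U_1^\infty(\kappa x)$, so $\int(U_\kappa^\infty)^2=\mu_0\kappa^3$ for some $\mu_0>0$.

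Let $\Sigma$ be the set of $s>0$ such that $-s^2$ is an eigenvalue of $-\Delta-c(U_1^\infty)^{2/3}$. It is countable and contains $1$. By Lemma \ref{circles}, we can fix $r_1<\dots<r_n$ so that all the matrices of that lemma are invertible and the numbers
\begin{equation}\label{kappastar}
\kappa_i^*:=(q_i/r_i)^{1/4}\qquad\text{satisfy}\qquad\kappa_j^*/\kappa_i^*\notin\Sigma\quad(i\ne j).
\end{equation}
In particular the $\kappa_i^*$ are distinct.

\begin{lemma}\label{bump}
For $L$ large and $\kappa$ near some $\kappa_i^*$, the scalar equation $-\Delta U+\kappa^2U=f_L(U)$ has a radial solution $U_\kappa$. It depends continuously on $\kappa$ in $H^2$, tends to $U_\kappa^\infty$ in $H^2$ as $L\to\infty$, and satisfies
\begin{equation}\label{tail}
U_\kappa(x)=A(\kappa)\frac{e^{-\kappa|x|}}{|x|}+O(e^{-5\kappa|x|/3})\qquad(|x|\ge1),
\end{equation}
with the same error for the gradient. Moreover $A\asymp1$, $|A'|\le C$, and $m(\kappa):=\int U_\kappa^2$ tends to $\mu_0\kappa^3$ in $C^1$.
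\end{lemma}

\begin{proof}
Consider the equation $U=(-\Delta+\kappa^2)^{-1}f_L(U)$ in the space of continuous radial functions with norm $\sup e^{0.9\kappa_i^*|x|}|U|$. For $L=\infty$, its linearization at $U^\infty_\kappa$ is an injective compact perturbation of the identity. By \eqref{fL} and the implicit function theorem, there is a solution $U_\kappa$ that converges to $U_\kappa^\infty$ in this space, together with its $\kappa$-derivative. The statements in $H^2$ follow from the equation.

With $F:=f_L(U_\kappa)=O(e^{-1.5\kappa_i^*r})$ we have
\[
U_\kappa(r)=\frac{e^{-\kappa r}}{\kappa r}\int_0^r\sinh(\kappa s)F(s)s\,ds+\frac{\sinh\kappa r}{\kappa r}\int_r^\infty e^{-\kappa s}F(s)s\,ds .
\]
This gives first $U_\kappa=O(e^{-\kappa r})$, then $F=O(e^{-5\kappa r/3})$, and then \eqref{tail} with $A=\kappa^{-1}\int_0^\infty\sinh(\kappa s)F(s)s\,ds$. The claims on $A$ and $m$ follow by dominated convergence.
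\end{proof}

We now choose the number $M_i$ of bumps of the $i$-th orbital. The spectrum of $-\Delta+V_L$ is $\ell^2$ times that of $-\Delta+V$. By Lemma \ref{gap}, within distance $O(1/\ell)$ of $\kappa_i^*$ there is an interval of length $\asymp1/\ell$ on which $-\kappa^2$ is not in that spectrum. The derivative of $q_iL/m(\kappa)$ has size $\asymp L$. So the middle third of this interval contains a point $\bar\kappa_i$ such that
\[
M_i:=q_iL/m(\bar\kappa_i)\quad\text{is an integer.}
\]
Since $L^{-1/2}=o(1/\ell)$, we obtain
\begin{equation}\label{resolvent}
\norm{(-\Delta+V_L+\kappa_i^2)^{-1}}_{L^2\to L^2}\le C\ell\qquad\text{if }\ \kappa_i^2=\bar\kappa_i^2+t_i,\quad|t_i|\le L^{-1/2}.
\end{equation}

\subsection{A critical point lemma}
The next lemma requires no control of second derivatives of $F$, and no control of its derivatives along the compact factor.

\begin{lemma}\label{crit}
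Let $\mathbb G$ be a compact Lie group. Let $\mathcal K$ be a compact convex neighbourhood of $0$ in a finite-dimensional space $E$ with a norm $|\cdot|_E$. Let $(\mathcal Q_o)_{o\in\mathbb G}$ be a smooth family of symmetric bilinear forms on $E$, and let $F\in C^1(\mathbb G\times\mathcal K)$. Assume that
\begin{itemize}
\item[(i)] $|d_zF(o,z)[h]-\mathcal Q_o(z,h)|\le|h|_E$ for all $(o,z)\in\mathbb G\times\mathcal K$ and $h\in E$;
\item[(ii)] if $z\in E$ and $|\mathcal Q_o(z,h)|\le|h|_E$ for some $o$ and all $h\in E$, then $z\in\frac12\mathcal K$.
\end{itemize}
Then $F$ has a critical point in $\mathbb G\times\frac12\mathcal K$.
\end{lemma}

\begin{proof}
By (i), $P:=F-\frac12\mathcal Q_o(z,z)$ is $1$-Lipschitz in $z$. We extend it to $\mathbb G\times E$ by McShane's formula \cite{Mc}, namely $\min_{z'\in\mathcal K}(P(o,z')+|z-z'|_E)$, and then mollify on the group $\mathbb G\times E$. This gives smooth functions $P_j$ that are $1$-Lipschitz in $z$ and converge to $P$ in $C^1(\mathbb G\times\frac12\mathcal K)$.

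Each $F_j:=\frac12\mathcal Q_o(z,z)+P_j$ has a critical point, by the following argument of Conley and Zehnder \cite{CZ}. By (ii), $\mathcal Q_o$ is nondegenerate. Fix a Euclidean structure on $E$ and split $z=z^++z^-$ along the positive and negative spectral subspaces of $\mathcal Q_o$. Take $R$ large and then $\epsilon$ small. The flow of $-(\epsilon\nabla_oF_j,\nabla_zF_j)$ then has the isolating block $\{|z^+|\le R,\ |z^-|\le R\}$, with exit set $\{|z^-|=R\}$. Its Conley index is the Thom space of the negative bundle, whose reduced cohomology mod $2$ is nonzero. So the block contains a full orbit, and hence a critical point $(o_j,z_j)$.

At this point $|\mathcal Q_{o_j}(z_j,h)|\le|h|_E$ for all $h$, so $z_j\in\frac12\mathcal K$ by (ii). Any limit point of $(o_j,z_j)$ is a critical point of $F$.
\end{proof}

\section{Rings of point charges}\label{secrings}

The bumps are labelled by $a=(i,j)$, with $1\le i\le n$ and $j\in\mathbb Z/M_i\mathbb Z$. The letter $i$ always denotes the ring of $a$. We write $a+l:=(i,j+l)$, and $|a-b|$ is the cyclic distance between two labels of one ring. For a family $y=(y_a)$ of vectors in $\R^3$ we set
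\[
y_a':=\frac{M_i}{2\pi}(y_{a+1}-y_a),\qquad\norm y_\infty:=\max_a(|y_a|+|y_a'|),\qquad\norm y_1:=\frac1L\sum_a(|y_a|+|y_a'|).
\]
Since $M_i\asymp L$,
\begin{equation}\label{diff}
\max_a|h_a|\le C\norm h_1,\qquad\sum_a|h_{a+l}-h_a|\le Cl\norm h_1\quad(l\ge1).
\end{equation}
The centres of the bumps will be $x_a=\Lambda p_a$, and energies will be measured in units of $\lambda$, where
\[
\Lambda:=\frac{LD}{2\pi\mu_0},\qquad\lambda:=\frac{\alpha L^2}{2\Lambda},\qquad\text{so that}\quad\frac\Lambda\lambda\asymp\frac{D^2}\alpha .
\]
With $w_a:=q_i/M_i$, the model energy is
\begin{equation}\label{W}
W(p):=-\sum_aI_i(|p_{a+1}-p_a|)+\frac12\sum_{a\ne b}\frac{w_aw_b}{|p_a-p_b|}-Z\sum_a\frac{w_a}{|p_a|},
\qquad I_i(r):=\frac{4\pi A(\bar\kappa_i)^2}{\lambda}\,\frac{e^{-\bar\kappa_i\Lambda r}}{\Lambda r}.
\end{equation}

\subsection{Approximate equilibria}
Given radii $\bar r_i$ and phases $\vartheta=(\vartheta_2,\dots,\vartheta_n)\in\mathbb T^{n-1}$, with $\vartheta_1:=0$, let
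\[
\bar p_a:=\bar r_i\,e_r(\theta_a),\qquad\theta_a:=2\pi j/M_i+\vartheta_i .
\]
When we work on one ring we write $M=M_i$, $w=w_a$ and $\varrho_l:=2\bar r_i\sin(\pi l/M)$. We put $d_i:=\Lambda\varrho_1$ and $T_i:=-I_i'(\varrho_1)$. If the other rings are replaced by uniformly charged circles, the force on $\bar p_a$ is radial. It vanishes if and only if
\begin{equation}\label{balance}
T_i\varrho_1=\frac{w^2}2\sum_{l=1}^{M-1}\frac1{\varrho_l}-w\bar r_i\,\partial_rP_i,
\end{equation}
where $P_i$ is given by \eqref{Pi} with the radii $\bar r_j$.

We regard \eqref{balance} as a system for $(d_1,\dots,d_n)$ in the cube $|\bar\kappa_id_i-D|\le C_1$. On this cube $\bar r_i\to q_i(\kappa_i^*)^{-4}=r_i$. The right-hand side of \eqref{balance} is $\asymp D/L$, and the left-hand side is $\asymp(D/L)e^{D-\bar\kappa_id_i}$. For large $L$ the implicit constants do not depend on $C_1$. So, if $C_1$ is large, the Poincar\'e--Miranda theorem gives a solution. We fix it, and note that
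\begin{equation}\label{sizes}
\bar\kappa_id_i=D+O(1),\qquad\bar r_i\to r_i,\qquad T_i\asymp D,\qquad I_i''(\varrho_1)\asymp D^2L .
\end{equation}

\subsection{The Hessian}
Let $\cH:=d^2W(\bar p)$. Let $\mathcal N$ be the $(n+2)$-dimensional space spanned by the infinitesimal rotations of each single ring about $e_3$ and by the two infinitesimal tilts of the first ring. Let $\Y$ be its orthogonal complement. In the moving frames $(e_r(\theta_a),e_\theta(\theta_a),e_3)$, the space $\Y$ and the two norms do not depend on $\vartheta$.

\begin{lemma}\label{hess}
For $L$ large, the following hold uniformly in $\vartheta$.
\begin{itemize}
\item[(a)] If $\norm y_\infty\le\delta$, then $|dW(\bar p+y)[h]-\cH(y,h)|\le O^*(\delta^2)\norm h_1$ for all $h$.
\item[(b)] If $y\in\Y$, then $\norm y_\infty\le C\sup\{\cH(y,h):h\in\Y,\ \norm h_1\le1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{balance}, $\partial_{p_a}W(\bar p)$ is the error in a Riemann sum over the other rings. It is $O(L^{-2})$, so $|dW(\bar p)[h]|\le CL^{-1}\norm h_1$.

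It remains to bound $d^3W(y,y,h)$ on the segment from $\bar p$ to $\bar p+y$. There all distances change by a factor $1+O(\delta)$, and $\delta D\to0$. The third derivatives of $I_i(|\cdot|)$ are thus $O(D^3L^2)$, and they contribute at most $CD^3\delta^2\norm h_1$. By \eqref{diff}, the Coulomb pairs at cyclic distance $l$ on one ring contribute at most
\[
CL^{-2}(L/l)^4(\delta l/L)^2\,l\norm h_1=C\delta^2l^{-1}\norm h_1,
\]
and we sum this over $l\le M/2$. The remaining terms contribute at most $C\delta^2\norm h_1$.

(b) \emph{Step 1: decomposition of $\cH$.} Let $e_{ab}$ be the direction of $\bar p_a-\bar p_b$, let $\tau_a:=e_{a+1,a}$, and write $y_{ab}:=y_a-y_b$. The Hessian of $-I_i(|\cdot|)$ at $\varrho_1\tau_a$ is
\[
\frac{T_i}{\varrho_1}\,\mathrm{Id}-\Bigl(I_i''(\varrho_1)+\frac{T_i}{\varrho_1}\Bigr)\tau_a\otimes\tau_a .
\]
Inserting \eqref{balance} in the first term, we get $\cH=\sum_i(\mathcal B_i+\mathcal C_i-\mathcal S_i)+\mathcal R$. Here, with sums over the $i$-th ring,
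\begin{align*}
\mathcal B_i(y,h)&=\frac{w^2}2\sum_{a\ne b}\frac1{|\bar p_a-\bar p_b|}\left(\frac{y_{a+1,a}\cdot h_{a+1,a}}{\varrho_1^2}-\frac{y_{ab}\cdot h_{ab}}{|\bar p_a-\bar p_b|^2}\right),\\
\mathcal C_i(y,h)&=\frac{3w^2}2\sum_{a\ne b}\frac{(e_{ab}\cdot y_{ab})(e_{ab}\cdot h_{ab})}{|\bar p_a-\bar p_b|^3},\\
\mathcal S_i(y,h)&=\frac{\sigma_i}M\sum_a(\tau_a\cdot y_a')(\tau_a\cdot h_a'),\qquad\sigma_i\asymp D^2 .
\end{align*}
The form $\mathcal R$ consists of the terms containing $\partial_rP_i$ and of the Hessians of the nuclear and inter-ring energies. It satisfies $|\mathcal R(y,h)|\le C\norm y_\infty\norm h_1$.

Write $y_{ab}$ and $h_{ab}$ as sums of increments along the shorter arc. For $l\le M/2$, exactly $(l-|a-b|)_+$ arcs of $l$ bonds contain both the bond $(a,a+1)$ and the bond $(b,b+1)$. These numbers sum over $b$ to $l^2$. Hence
\begin{equation}\label{markov}
\mathcal B_i(y,h)=\frac1M\sum_ah_a'\cdot\Bigl(\sum_bK_{ab}(y_a'-y_b')+\beta y_a'\Bigr),
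\end{equation}
where
\[
K_{ab}=\frac{4\pi^2w^2}M\sum_{l\le M/2}\frac{(l-|a-b|)_+}{\varrho_l^3},\qquad
\beta=\frac{4\pi^2w^2}M\sum_{l\le M/2}\frac1{\varrho_l}\Bigl(\frac1{\varrho_1^2}-\frac{l^2}{\varrho_l^2}\Bigr),
\]
and a term with $l=M/2$ has weight $\frac12$. We have $\varrho_l\asymp l/L$ and $\varrho_1^{-2}-l^2\varrho_l^{-2}=O(l^2)$. Thus $\beta=O(1)$, and $K_{ab}$ is a nonincreasing function of $|a-b|$ with
\begin{equation}\label{K}
0\le K_{ab}\le\frac C{1+|a-b|},\qquad K_{ab}\ge\frac{C^{-1}}{1+|a-b|}\quad\text{if }|a-b|\le M/4 .
\end{equation}
On an arc of $l$ bonds from $b$ to $a$, every bond direction is within $O(l/L)$ of $e_{ab}$. So the pairs at distance $l$ contribute to $\mathcal C_i$ at most
\[
\frac Cl\,\norm y_\infty\Bigl(\frac1M\sum_a|\tau_a\cdot h_a'|+\frac lL\norm h_1\Bigr).
\]
Summing over $l$ gives
\begin{equation}\label{Cbound}
|\mathcal C_i(y,h)|\le C\norm y_\infty\Bigl(\frac DM\sum_a|\tau_a\cdot h_a'|+\norm h_1\Bigr).
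\end{equation}
Call a family $(h'_a)$ \emph{tame} if $\tau_a\cdot h_a'=0$, $|h_a'|\le C$ and $|h_a'-h_b'|\le C|a-b|/L$. Since $K$ is symmetric, a tame family contributes $O(\norm y_\infty)$ to \eqref{markov}.

\emph{Step 2: pointwise equations.} Suppose that (b) fails. Then, along a sequence $L\to\infty$ with convergent phases, there are $y\in\Y$ with $\norm y_\infty=1$ and $\cH(y,h)=o(1)\norm h_1$ for $h\in\Y$. If $\norm h_1\le C$, the projection of $h$ onto $\mathcal N$ is bounded and its derivative is tame. Hence $\cH(y,h)=O(1)$ for \emph{all} $h$ with $\norm h_1\le C$.

Fix $a$ and a unit vector $\nu$. Let $n_b$ be the horizontal outward unit normal of the bond $(b,b+1)$. Define $h$ to be zero on the other rings, and on the ring of $a$ to have zero mean and
\[
h_b'=M\nu\,\mathbf 1_{\{b=a\}}-\bigl(2(\nu\cdot n_b)n_b+(\nu\cdot e_3)e_3\bigr).
\]
This is possible because the right-hand side has zero sum. We have $\norm h_1\le C$, and the term in brackets is tame. By \eqref{markov} and \eqref{Cbound},
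\begin{equation}\label{pointwise}
\sum_bK_{ab}\,\nu\cdot(y_a'-y_b')-\sigma_i(\tau_a\cdot y_a')(\tau_a\cdot\nu)=O\bigl(1+D|\tau_a\cdot\nu|\bigr).
\end{equation}
Since $\sum_bK_{ab}\le CD$, the choice $\nu=\tau_a$ yields
\begin{equation}\label{stretch}
\max_a|\tau_a\cdot y_a'|\le C/D .
\end{equation}

\emph{Step 3: $\max_a|y_a|\to0$.} Interpolate $y$ linearly in the angle. Along a subsequence it converges uniformly to a Lipschitz family $y^\infty$, which is inextensible by \eqref{stretch}. Since $y\in\Y$, the $e_\theta$-component of $y^\infty$ has zero mean on each circle, and $y_1^\infty$ has no vertical mode with $k=1$.

Let $h^\infty$ be one of the modes \eqref{modes} on one circle, other than a tilt of the first circle. Sample it at the angles $\theta_a$. In the horizontal case, also replace the factor $k$ in front of $\cos(k\theta+\phi)\,e_r$ by $\tan(k\pi/M)/\tan(\pi/M)$. This gives $h\in\Y$ with $\tau_a\cdot h_a'=0$ exactly, so $\mathcal S_i(y,h)=0$.

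The forms $\mathcal B_i$ and $\mathcal C_i$ are invariant under the rotation by $2\pi/M$. So only the $k$-th Fourier component of $y$ in the moving frame contributes to $(\mathcal B_i+\mathcal C_i)(y,h)$. This component is a trigonometric polynomial with convergent coefficients. For it, the two sums are Riemann sums with uniformly bounded integrands, and they converge to the polarization of the first line of \eqref{Hinf}. The form $\mathcal R(y,h)$ converges to the polarization of the other two lines.

Thus the $k$-th Fourier component of $y^\infty$ is $\cH_\infty$-orthogonal to all the fields $h^\infty$. The matrices $\mathsf A_k^{\rm v}$ and $\mathsf A_k^{\rm h}$ are invertible, so $y^\infty=0$.

\emph{Step 4: a maximum principle.} Choose $a$ so that $|y_a'|$ is maximal. By Step 3, $|y_a'|\to1$. Let $\nu$ be the direction of the part of $y_a'$ orthogonal to $\tau_a$. By \eqref{stretch}, $\nu\cdot y_a'\to1$ and $\nu\cdot(y_a'-y_b')\ge-C/D$ for all $b$. Since $\sum_bK_{ab}\le CD$, \eqref{pointwise} gives
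\[
\sum_{\epsilon M\le|a-b|\le M/4}K_{ab}\,\nu\cdot(y_a'-y_b')\le C,
\]
with $C$ independent of $\epsilon\in(0,\frac18)$. Summing by parts and using the monotonicity of $K$, we see that the terms containing $y_b'$ add up to $O(\epsilon^{-1}\max_b|y_b|)=o(1)$. By \eqref{K} we get $\log(1/\epsilon)\le C$ in the limit. This is false for small $\epsilon$.
\end{proof}

\section{The reduced functional}\label{secred}

In this section the centres and the frequencies are
\begin{equation}\label{param}
x_a=\Lambda\,\mathsf O(\bar p_a+y_a),\qquad\kappa_i^2=\bar\kappa_i^2+t_i,
\end{equation}
where $\mathsf O\in SO(3)$, $\vartheta\in\mathbb T^{n-1}$, $\norm y_\infty\le\delta$ and $|t_i|\le L^{-1/2}$. By \eqref{sizes} they have the following properties:
\begin{itemize}
\item $|x_a|\asymp LD$, and different rings are at distance $\asymp LD$;
\item on one ring, $|x_a-x_b|\asymp D|a-b|$ and $\kappa_i|x_{a+1}-x_a|=D+O(1)$;
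\item the centres in $B(x_a,4D^2)$ lie within $o(1)$ of collinear points with spacing $d_i$.
\end{itemize}

Fix a smooth radial function $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ for $|x|\le0.85$ and $\zeta=0$ for $|x|\ge0.9$. Let $(\be_i)$ be the standard basis of $\R^n$, and set
\[
U_a(x):=\zeta\Bigl(\frac{x-x_a}{d_i}\Bigr)U_{\kappa_i}(x-x_a)\,\be_i,\qquad\bU:=\sum_aU_a,\qquad
\Xi_{a,l}(x):=\zeta(x-x_a)\,(x-x_a)_l\,\be_i,
\]
for $l=1,2,3$. Let $\mathcal X$ be the space of $\psi\in H^2(\R^3,\R^n)$ that are $L^2$-orthogonal to all the $\Xi_{a,l}$. Note that $\bU\in\mathcal X$. We first solve
\begin{equation}\label{projected}
-\Delta u+\kappa^2u+(V_L+\alpha\Phi_u)u-f_L(u)=\sum_{a,l}c_{a,l}\Xi_{a,l},\qquad u=\bU+\psi\in\mathcal X .
\end{equation}

\subsection{The linear problem}
Let $B:=B(0,L)$ and $\cL:=-\Delta+\kappa^2+V_L-f_L'(\bU)$. Let $\gamma\in(0,\min_i\kappa_i^*/200)$ be a small constant. By a \emph{weight} we mean a Lipschitz function $\omega$ that is bounded above and below by positive numbers, is constant on $B$, and satisfies $|\nabla\log\omega|\le2\gamma$. We put
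\[
\norm\psi_\omega:=\norm{\omega\psi}_{L^2}+\norm{\omega\nabla\psi}_{L^2(|x|>L/2)},\qquad
[h]_\omega:=\norm{\omega h}_{L^2}+\ell\norm{\omega h}_{L^2(B)} .
\]
With $\operatorname{d}(x):=\min_a|x-x_a|$, the basic weight is $\Theta:=\exp(\gamma\min\{\operatorname{d},L\})$. It equals $e^{\gamma L}$ on $B$.

\begin{lemma}\label{linear}
Let $\gamma$ be small and $L$ large. For every $h\in L^2$ there are unique $\psi\in\mathcal X$ and $(c_{a,l})$ with $\cL\psi=h+\sum c_{a,l}\Xi_{a,l}$. They satisfy $\norm\psi_\omega\le C[h]_\omega$ for every weight $\omega$, with $C$ independent of $\omega$. Moreover $\norm\psi_{H^2}\le C[h]_\Theta$.
\end{lemma}

\begin{proof}
We first prove the estimates. Let $\zeta_0:=\zeta(\cdot/L)$, $\zeta_a:=\zeta(4(\cdot-x_a)/d_i)$ and $\zeta_\infty:=1-\zeta_0-\sum_a\zeta_a$. For each of these cut-offs put $h_\bullet:=\zeta_\bullet h+[-\Delta,\zeta_\bullet]\psi$.

\emph{Near a bump.} The operator $\cL_i:=-\Delta+(\kappa^*)^2-f_\infty'(U^\infty_{\kappa_i^*}\be_i)$ is diagonal. Its $i$-th component is the scalar linearization, whose kernel is spanned by the $\partial_lU^\infty_{\kappa_i^*}$. For $j\ne i$, its $j$-th component is $-\Delta+(\kappa_j^*)^2-c(U^\infty_{\kappa_i^*})^{2/3}$, which is invertible by \eqref{kappastar}. Moreover, the matrix $\int\zeta x_l\,\partial_{l'}U^\infty_{\kappa_i^*}$ is a negative multiple of the identity. Hence, after translating $x_a$ to $0$, the map
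\[
(\psi,(c_l))\mapsto\Bigl(\cL_i\psi-\sum_lc_l\Xi_{a,l},\ (\langle\Xi_{a,l},\psi\rangle)_l\Bigr)
\]
is an isomorphism from $H^1\times\R^3$ to $H^{-1}\times\R^3$. Conjugation by $\omega/\omega(x_a)$ changes it by $O(\gamma)$ in norm. On the support of $\zeta_a$, the coefficients of $\cL$ and $\cL_i$ differ by $o(1)$. For small $\gamma$ we obtain $\norm{\omega\zeta_a\psi}_{H^1}\le C\norm{\omega h_a}_{L^2}$.

\emph{Away from the bumps and the nuclei.} On the support of $\zeta_\infty$ we have $\cL=-\Delta+\kappa^2+o(1)$. Testing with $\omega^2\zeta_\infty\psi$ gives $\norm{\omega\zeta_\infty\psi}_{H^1}\le C\norm{\omega h_\infty}_{L^2}$.

\emph{Near the nuclei.} On $B$ the weight is constant and $\bU=0$. By \eqref{resolvent} and Caccioppoli's inequality, $\norm{\zeta_0\psi}_\omega\le C\ell\norm{\omega h_0}_{L^2}$.

The commutators are supported in $\{|x|>L/2\}$. Their coefficients are $O(1/D)$, and $O(1/L)$ in the case of $\zeta_0$. The $\zeta_a$ have disjoint supports. Adding the estimates, we get
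\[
\norm\psi_\omega\le C[h]_\omega+C(D^{-1}+\ell L^{-1})\norm\psi_\omega,
\]
and the last term is absorbed.

Testing with $\Xi_{a,l}$ bounds $|c_{a,l}|$ by the $L^2(B(x_a,1))$ norms of $\psi$ and $h$. The equation then gives $\norm{(1-\zeta_0)\psi}_{H^2}\le C[h]_\Theta$. Hardy's inequality gives $\norm{V_L\chi}_{L^2}\le C\ell\norm{\nabla\chi}_{L^2}$ for $\chi\in H^1$. Therefore
\[
\norm{\zeta_0\psi}_{H^2}\le C\ell^2\bigl(\norm{\zeta_0\psi}_{L^2}+\norm{h_0}_{L^2}\bigr)\le C\ell^2e^{-\gamma L}[h]_\Theta .
\]

Finally, the $\Xi_{a,l}$ belong to the domain of $\cL$. So the compression of $\cL$ to their orthogonal complement is self-adjoint on $\mathcal X$. By the estimate with $\omega=1$, it is bijective.
\end{proof}

\subsection{The nonlinear problem}

\begin{lemma}\label{nonlinear}
For $L$ large, \eqref{projected} has a solution $u=\bU+\psi$ that is a $C^1$ function of the centres and of $t$, with values in $H^2$. It satisfies
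\begin{equation}\label{psi}
\norm\psi_\Theta+\norm\psi_{H^2}\le L^{1/2}\eta=L^{-1/30},\qquad\norm\psi_{H^1(B(x_a,2D^2))}=O^*(\eta)\quad\text{for all }a .
\end{equation}
\end{lemma}

\begin{proof}
The equation reads $\cL\psi=E+S(\psi)+\sum c_{a,l}\Xi_{a,l}$, where
\[
E:=f_L(\bU)-(-\Delta+\kappa^2+V_L)\bU,\qquad S(\psi):=f_L(u)-f_L(\bU)-f_L'(\bU)\psi-\alpha\Phi_uu .
\]
The error $E$ is supported in the balls $B(x_a,d_i)$, where $\Theta\le\alpha^{-1/100}$. The cut-offs contribute $O(\alpha^{0.85})$ to it, and $V_L\bU=O(\alpha)$. At each point at most two bumps $U_a$, $U_b$ are nonzero, and they are neighbours. If $|x-x_a|\le|x-x_b|$, then
\[
|f_L(U_a+U_b)-f_L(U_a)-f_L(U_b)|\le Ce^{-\frac23\kappa_i|x-x_a|-\kappa_i|x-x_b|}\le C\alpha^{5/6}.
\]
Hence
\begin{equation}\label{Eloc}
\norm{\Theta E}_{L^2(B(x_a,d_i))}=o(\eta),\qquad[E]_\Theta=o(L^{1/2}\eta).
\end{equation}

Let $\psi$ and $\tilde\psi$ satisfy the first bound in \eqref{psi}. The sums $\sum_a(1+|x-x_a|)^{-1}$ are uniformly bounded. By the Cauchy--Schwarz and Hardy inequalities,
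\[
\norm{\Phi_u}_{L^\infty}\le C,\qquad\norm{\Phi_u-\Phi_{\tilde u}}_{L^\infty}\le C\norm{\psi-\tilde\psi}_{L^2}.
\]
Moreover $\norm\psi_{L^\infty}=o(1)$, and $\norm\psi_{L^\infty(B)}\le Ce^{-\gamma L/4}$ by interpolation between $L^2(B)$ and $H^2$. By \eqref{fL}, the local part of $S$ therefore has pointwise Lipschitz constant $o(1)$, and $O(L^{-\infty})$ on $B$. Since $[\bU]_\Theta\le CL^{1/2}$, we find
\[
[S(0)]_\Theta\le C\alpha L^{1/2},\qquad
[S(\psi)-S(\tilde\psi)]_\Theta\le\bigl(o(1)+C\alpha\ell+C\alpha L^{1/2}\bigr)\norm{\psi-\tilde\psi}_\Theta .
\]
By Lemma \ref{linear} and the contraction principle, there is a unique solution satisfying the first bound in \eqref{psi}, and its norm is $o(L^{1/2}\eta)$. The same estimates show that the derivative of \eqref{projected} and of the constraints with respect to $(u,(c_{a,l}))$ is invertible. The implicit function theorem gives the $C^1$ dependence.

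For the local bound we use the weight $\omega:=\Theta\max\{e^{-\gamma|x-x_a|},L^{-1/2}\}$. There are $O(L)$ bumps, so \eqref{Eloc} gives $[E]_\omega=o(\eta)$. Likewise $[S(\psi)]_\omega\le C\alpha+o(1)\norm\psi_\omega$. Hence $\norm\psi_\omega\le\eta$. Now $\omega\ge1$ at every point with $|x-x_a|=\operatorname{d}(x)\le L$. Each ball $B(x_b,2D^2)$ is covered by $O(D)$ sets of this form.
\end{proof}

\subsection{Expansion of the forces}
Let
\[
J(u,\kappa):=\int\Bigl(\frac12|\nabla u|^2+\frac12V_L|u|^2+\frac\alpha4\Phi_u|u|^2-G_L(u)\Bigr)dx+\frac12\sum_i\kappa_i^2\Bigl(\int u_i^2-q_iL\Bigr).
\]
The reduced functional is $F:=J(u,\kappa)$, where $u$ is given by Lemma \ref{nonlinear}. We view it as a function of $p=(x_a/\Lambda)$ and $t$.

\begin{lemma}\label{force}
At a critical point of $F$, the function $u$ solves \eqref{scaled}. Moreover, for all parameters \eqref{param} and all $h$,
\begin{align}
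|d_pF[h]-\lambda\,dW(p)[h]|&\le\lambda\,O^*(L^{-1/5})\norm h_1,\label{dpF}\\
\partial_{t_i}F&=\beta_iLt_i+o(L^{1/2}),\qquad\beta_i:=\frac{3q_i}{4(\kappa_i^*)^2}.\label{dtF}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: exact formulas.} The constraints $\langle\Xi_{a,l},u\rangle=0$ do not depend on $t$, so
\begin{equation}\label{dtexact}
\partial_{t_i}F=\frac12\Bigl(\int u_i^2-q_iL\Bigr).
\end{equation}
By \eqref{psi}, $\int u_i^2=M_im(\kappa_i)+O^*(L\eta)$, and $L\eta=L^{7/15}$. Together with $M_im(\bar\kappa_i)=q_iL$ and Lemma \ref{bump}, this proves \eqref{dtF}.

Let $d_xF=\Lambda^{-1}d_pF$ be the derivative with respect to the centres. Differentiating the constraints and using \eqref{projected}, we get
\begin{equation}\label{dxexact}
d_xF[h]=-\sum_{a,l}c_{a,l}\langle\Xi_{a,l},h_a\cdot\nabla u\rangle .
\end{equation}
For each $a$, the matrix $\langle\Xi_{a,l},\partial_{l'}u\rangle$ is close to a negative multiple of the identity. So at a critical point all the $c_{a,l}$ vanish, and the masses are correct by \eqref{dtexact}. This proves the first claim.

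Let $\chi_a$ be the indicator function of $\{x:|x-x_a|=\operatorname{d}(x)\le D^2\}$, convolved with a fixed radial mollifier supported in the unit ball. The vector field $X:=\sum_a\chi_ah_a$ equals $h_a$ on the support of $\Xi_{a,l}$. Thus \eqref{dxexact} is the scalar product of the left-hand side of \eqref{projected} with $-X\cdot\nabla u$. Put $\mathcal P:=V_L+\alpha\Phi_u$. Integrating by parts, we obtain
\begin{equation}\label{stress}
d_xF[h]=\int\Bigl(\mathsf T(u):\nabla X+\bigl(\tfrac12\mathcal P|u|^2-G_L(u)\bigr)\operatorname{div}X\Bigr)dx+\frac12\int|u|^2X\cdot\nabla\mathcal P\,dx,
\end{equation}
where
\[
\mathsf T(u):=\sum_i\Bigl(\tfrac12\bigl(|\nabla u_i|^2+\kappa_i^2u_i^2\bigr)\mathrm{Id}-\nabla u_i\otimes\nabla u_i\Bigr).
\]

\emph{Step 2: the first integral in \eqref{stress}.} By \eqref{diff} and the bound on $\norm\psi_\Theta$, the region $\{\operatorname{d}\ge D^2-2\}$ contributes $O(L^{-\infty})\norm h_1$. In its complement $\sum_a\chi_a=1$. Since nearby centres are almost collinear, at most two of the $\chi_a$ are nonzero at any point, and they are consecutive. So in this complement $\nabla X$ vanishes outside the disjoint sets
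\[
\Omega_a:=\{\operatorname{d}<D^2-2,\ \chi_a\chi_{a+1}>0\},
\]
and $\nabla X=(h_a-h_{a+1})\otimes\nabla\chi_a$ on $\Omega_a$.

The set $\Omega_a$ is at distance at least $d_i/2-2$ from $x_a$ and $x_{a+1}$, and the other bumps vanish on it. Let $Y_a:=A(\kappa_i)e^{-\kappa_i|x-x_a|}/|x-x_a|$ and $Y:=(Y_a+Y_{a+1})\be_i$. By \eqref{tail} and \eqref{psi},
\[
\norm Y_{H^1(\Omega_a)}=O^*(\alpha^{1/2}),\qquad\norm{u-Y}_{H^1(\Omega_a)}=O^*(\alpha^{4/5}).
\]
Hence, in $L^1(\Omega_a)$,
\[
\mathsf T(u)-\mathsf T(Y)=O^*(\alpha^{13/10}),\qquad G_L(u)=O^*(\alpha^{4/3}),\qquad\mathcal P|u|^2=O^*(\alpha^2).
\]
For the second estimate we used $|G_L(u)|\le C(|\bU|^{8/3}+|\psi|^{8/3})$ and Sobolev's inequality on $B(x_a,2D^2)$.

Let $\tilde\chi$ be the mollified indicator function of the half-space $\{|x-x_a|<|x-x_{a+1}|\}$. It coincides with $\chi_a$ on $\Omega_a$. Up to $O(L^{-\infty})$, we may thus replace $\int_{\Omega_a}\mathsf T(Y)\nabla\chi_a$ by $\int_{\R^3}\mathsf T(Y)\nabla\tilde\chi$. Away from the two poles, $\mathsf T(Y)$ is divergence-free. So the last integral is minus the flux of $\mathsf T(Y)$ through a small sphere around $x_a$. The part quadratic in $Y_a$ has zero flux by symmetry. Letting the radius tend to $0$, we find
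\[
\int_{\R^3}\mathsf T(Y)\nabla\tilde\chi\,dx=-4\pi A(\kappa_i)\,\nabla Y_{a+1}(x_a).
\]
Replacing $\kappa_i$ by $\bar\kappa_i$ changes this vector by $O^*(\alpha L^{-1/2})$. It then becomes the gradient in $x_a$ of $-\lambda I_i(|x_a-x_{a+1}|/\Lambda)$. We sum over $a$ and use \eqref{diff}. The first integral in \eqref{stress} is therefore the $x$-derivative of $\lambda$ times the first term of \eqref{W}, up to $O^*(\alpha^{13/10})\norm h_1$.

\emph{Step 3: the second integral in \eqref{stress}.} Let $\rho_a:=\chi_a|u|^2$. The remainder $|u|^2-\sum_a\rho_a$ is $O(L^{-\infty})$ in $L^1\cap L^2$ and can be ignored. Let $\rho_a^0$ be the multiple of $|U_a|^2\mathbf 1_{B(x_a,d_i/3)}$ with mass $m(\bar\kappa_i)=Lw_a$. By Lemma \ref{bump} and \eqref{psi},
\[
\norm{\rho_a-\rho_a^0}_{L^1\cap L^2}=O^*(\alpha^{2/3}),
\]
and both densities are supported in $B(x_a,D^2+1)$. The $\rho_a^0$ are radial and have disjoint supports. So Newton's theorem gives, for $a\ne b$,
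\[
\iint\rho_a(x)\rho_b(x')\,(\nabla|\cdot|^{-1})(x-x')\,dx\,dx'=L^2w_aw_b\,(\nabla|\cdot|^{-1})(x_a-x_b)+\epsilon_{ab},
\qquad\epsilon_{ab}=\frac{O^*(\alpha^{2/3})}{|x_a-x_b|^2}.
\]
Here we use the $L^2$ bounds if $|x_a-x_b|\le4D^2$, and the $L^1$ bounds otherwise. For $a=b$ the double integral vanishes. Since $\epsilon_{ab}=-\epsilon_{ba}$, \eqref{diff} yields
\[
\Bigl|\sum_{a\ne b}h_a\cdot\epsilon_{ab}\Bigr|\le\frac12\sum_{a\ne b}|h_a-h_b|\,|\epsilon_{ab}|=O^*(\alpha^{2/3})\norm h_1 .
\]
On the support of $\rho_a$ we have $\nabla V_L=-\alpha LZ\,\nabla|x|^{-1}+O(\alpha L^{-2})$. Hence
\[
\int\rho_a\nabla V_L\,dx=-\alpha L^2Zw_a\,(\nabla|\cdot|^{-1})(x_a)+O^*(\alpha^{5/3}L^{-1}).
\]
Recall that $\alpha L^2/2=\lambda\Lambda$. The second integral in \eqref{stress} is therefore the $x$-derivative of $\lambda$ times the Coulomb terms of \eqref{W}, up to $O^*(\alpha^{5/3})\norm h_1$.

The total error in $d_pF$ is $\Lambda\,O^*(\alpha^{13/10})\norm h_1=\lambda\,O^*(\alpha^{3/10})\norm h_1$. This is \eqref{dpF}.
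\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{tfdw}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
Through \eqref{param}, we regard $F$ as a function of $o=(\mathsf O,\vartheta)\in\mathbb G:=SO(3)\times\mathbb T^{n-1}$ and of
\[
z=(y,t)\in\mathcal K:=\{(y,t)\in\Y\times\R^n:\ \norm y_\infty\le\delta,\ |t_i|\le L^{-1/2}\}.
\]
On $E:=\Y\times\R^n$ define
\[
\mathcal Q_o\bigl((y,t),(h,s)\bigr):=\lambda\cH(y,h)+L\sum_i\beta_it_is_i,\qquad
|(h,s)|_E:=\lambda L^{-1/6}\norm h_1+\frac{L^{1/2}}2\sum_i\beta_i|s_i| .
\]
The function $W$ is rotation invariant and $\delta^2=L^{-1/5}$. So Lemmas \ref{hess}(a) and \ref{force} give condition (i) of Lemma \ref{crit} for large $L$. Suppose next that $|\mathcal Q_o((y,t),\cdot)|\le|\cdot|_E$. Then $|t_i|\le\frac12L^{-1/2}$, and Lemma \ref{hess}(b) gives $\norm y_\infty\le CL^{-1/6}\le\delta/2$. This is condition (ii). Hence $F$ has a critical point in $\mathbb G\times\frac12\mathcal K$.

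At this point the map $(\mathsf O,\vartheta,y)\mapsto p$ is a submersion. Indeed, undo the rotation $\mathsf O$. The variations of $y$ span $\Y$. For $y=0$, the three global rotations and the rotations of the rings $2,\dots,n$ about $e_3$ project onto a basis of $\mathcal N$. For $\norm y_\infty\le\delta$, these projections change by $O(\delta)$ and still form a basis. So the point is critical for $F$ in the variables $(p,t)$, and $u$ solves \eqref{scaled} by Lemma \ref{force}.

Since $\kappa_i\to\kappa_i^*$, the $\kappa_i$ are distinct, and so the $u_i$ are mutually orthogonal. Undoing the scaling, we obtain a solution of \eqref{KS} with $\varepsilon_i^L=-\alpha\kappa_i^2$ and $\norm{\rho^L}_{L^\infty}=L^{-2}\norm u_{L^\infty}^2=O(L^{-2})$.

Its energy is
\[
\mathcal E(\varphi^L)=\frac\alpha L\int\Bigl(|\nabla u|^2-2G_L(u)+V_L|u|^2+\frac\alpha2\Phi_u|u|^2\Bigr)dx .
\]
By \eqref{psi}, the last two terms integrate to $O(\alpha L)$. The first two integrate to
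\[
\sum_iM_i\int\Bigl(|\nabla U^\infty_{\kappa_i^*}|^2-\frac{3c}4(U^\infty_{\kappa_i^*})^{8/3}\Bigr)dx+o(L).
\]
For $U=U_\kappa^\infty$, the equation and the Pohozaev identity give $\int|\nabla U|^2=\frac35\kappa^2\int U^2$ and $c\int U^{8/3}=\frac85\kappa^2\int U^2$. Hence $L^{2/3}\mathcal E(\varphi^L)\to-\frac35\sum_iq_i(\kappa_i^*)^2$. The energies are negative and tend to $0$, so they take infinitely many values.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tfdw}]
Apply Theorem \ref{main} with $n=1$, $q_1=N$ and $v(\rho)=c_1\rho^{2/3}-c\rho^{1/3}$, and set $u=\sqrt N\varphi_1$.
\end{proof}

\appendix
\section{Gaps in the spectrum of \texorpdfstring{$-\Delta+V$}{the one-electron operator}}

\begin{lemma}\label{gap}
There is $c_0>0$ such that, for every integer $k\ge1$, the interval $[k,k+1]$ contains an interval of length $c_0$ on which $E(s):=-Z^2/(4s^2)$ is not in the spectrum of $H:=-\Delta+V$.
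\end{lemma}

In Section \ref{secprel} this is applied with $s=\ell Z/(2\kappa)$.

\begin{proof}
Let $\mathsf n(H,E)$ be the number of eigenvalues of $H$ below $E<0$. We compare $H$ with the Friedrichs extensions
\[
H_\pm:=-\Delta-\frac Z{|x|}\pm\frac1{10|x|^2}.
\]
Their negative eigenvalues are $E(s)$ with
\[
s=j+\tfrac12+\sqrt{(l+\tfrac12)^2\pm\tfrac1{10}},\qquad j,l\ge0,
\]
each with multiplicity $2l+1$. This value of $s$ is within $\frac15$ of $j+l+1$. Hence, for $s\in[k+\frac14,k+\frac34]$, the two numbers $\mathsf n(H_\pm,E(s))$ are equal and do not depend on $s$.

By our choice of the origin, $V+Z/|x|=O(|x|^{-3})$ at infinity. Choose a partition of unity $\chi_1^2+\chi_2^2=1$ such that $\chi_1$ has compact support, $\chi_2$ vanishes on a large ball, and both vary slowly in $\log|x|$. With $\mathsf e:=|\nabla\chi_1|^2+|\nabla\chi_2|^2$, we can arrange that
\[
\Bigl|V+\frac Z{|x|}\Bigr|+\mathsf e\le\frac1{10|x|^2}\qquad\text{on the support of }\chi_2 .
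\]
The IMS localization formula gives
\[
H\ge\chi_1(H-\mathsf e)\chi_1+\chi_2H_-\chi_2,\qquad H_+\ge\chi_1(H_+-\mathsf e)\chi_1+\chi_2H\chi_2 .
\]
The terms containing $\chi_1$ are nonnegative on a subspace of finite codimension $C$, because the Dirichlet problem on a ball has compact resolvent. By the min-max principle,
\[
\mathsf n(H_+,E)-C\le\mathsf n(H,E)\le\mathsf n(H_-,E)+C\qquad\text{for all }E<0 .
\]
So at most $2C$ values of $s\in(k+\frac14,k+\frac34)$ give eigenvalues of $H$. The negative spectrum of $H$ is discrete, and the lemma follows.
\end{proof}

\end{document}
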